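\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\undt}[1]{\underline{t}_{#1}}

\title{Twisted $A$-harmonic sums and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pellarin and Perkins proved that the twisted $A$-harmonic sums of exponent one in $s=1+m(q-1)>1$ variables, divided by an explicit product, are the values of a single polynomial $\HH_s$. We give a short, self-contained proof of their theorem, including integrality and the exact degrees. It uses only sums of powers in $\FF_q$, the pigeonhole principle and Lagrange interpolation. The same argument shows that $\HH_s$ has degree $m-1$ in $\theta$, which answers a question in their paper.
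\end{abstract}

\maketitle

\section{Introduction}

Let $\FF_q$ be a field with $q$ elements, and put $A=\FF_q[\theta]$ and $K=\FF_q(\theta)$. Let $A^+(i)$ consist of the monic elements of $A$ of degree $i$. For $a\in A$, we write $a(t)$ for the result of replacing $\theta$ by $t$ in $a$. Given variables $\undt{s}=(t_1,\ldots,t_s)$, the {\em twisted $A$-harmonic sums} of exponent one are
$$F_d(1;s)=\sum_{i=0}^{d-1}\ \sum_{a\in A^+(i)}\frac{a(t_1)\cdots a(t_s)}{a}\in K[\undt{s}],\qquad d\geq1.$$
They converge, as $d\to\infty$, to the zeta value $\zeta_A(1;s)$ studied in \cite{PEL,AP}. Since the work of Anderson and Thakur \cite{AT} on untwisted power sums, it has been known that sums of this kind, suitably normalized, can depend on $d$ only through a polynomial evaluated at a Frobenius power of $\theta$. Here the normalization is built from
$$l_n=\prod_{j=1}^{n}(\theta-\theta^{q^j}),\qquad b_n(t)=\prod_{j=0}^{n-1}(t-\theta^{q^j}),\qquad n\geq0.$$
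Throughout, $s=1+m(q-1)$ for an integer $m\geq0$, and
$$\Pi_{s,d}=\frac{b_{d-m}(t_1)\cdots b_{d-m}(t_s)}{l_{d-1}},\qquad d\geq\max\{1,m\}.$$

Our aim is a simple proof of the main result of \cite{PP}.

\begin{Theorem}[Pellarin and Perkins]\label{main}
There is a unique $\HH_s\in K(Y,\undt{s})$ such that
\begin{equation}\label{identity}
F_d(1;s)=\Pi_{s,d}\,\HH_s|_{Y=\theta^{q^{d-m}}}\qquad\text{for every } d\geq\max\{1,m\}.
\end{equation}
It is non-zero, and $\HH_1=1/(t_1-\theta)$. When $m\geq1$, it lies in $A[Y,\undt{s}]$ and satisfies
\begin{enumerate}
\item $\deg_{t_i}\HH_s=m-1$ for $1\leq i\leq s$,
\item $\deg_Y\HH_s=\frac{q^m-1}{q-1}-m$.
\end{enumerate}
\end{Theorem}

\subsection*{A recursion in the number of variables}
The idea of the proof is the following. For $m\geq1$, the quotient $F_d(1;s)/\Pi_{s,d}$ is a symmetric polynomial of degree less than $m$ in each variable. It is therefore determined by its values on $Z^s$, where $Z$ is any set of $m$ constants. Since $s>m(q-1)$, every point of $Z^s$ has $q$ equal coordinates. Since $a(x)^q=a(x^q)$, these $q$ coordinates can be merged into one, and this lowers $m$ by one.

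The resulting induction also gives the next statement. We write $\HH_s(Y;t_1,\ldots,t_s)$ when the arguments have to be shown.

\begin{Theorem}\label{recursion}
Let $m\geq1$. Among the elements of $A[Y,\undt{s}]$ that are symmetric in the $t_i$ and of degree less than $m$ in each of them, $\HH_s$ is characterized by
\begin{equation}\label{rec}
\HH_s(Y;\underbrace{x,\ldots,x}_{q},t_{q+1},\ldots,t_s)
=(x^q-\theta)\,\HH_{s-q+1}(Y^q;x^q,t_{q+1},\ldots,t_s)\prod_{i=q+1}^s(t_i-Y).
\end{equation}
Moreover, $\deg_\theta\HH_s=m-1$.
\end{Theorem}

The value of $\deg_\theta\HH_s$ was left open in \cite[\S1]{PP}.

\subsection*{Relation to earlier work}
The only earlier proof of the whole of Theorem \ref{main} that we know is the original one \cite[\S\S2.1--2.2]{PP}. It has four stages. Products of Carlitz's $\FF_q$-linear polynomials are expanded in the digit basis, uniformly in $d$. Two interpolation polynomials of the map $a\mapsto a(t_1)\cdots a(t_s)$ are then compared, which produces $\HH_s$ as a rational fraction. A separate argument removes the denominator. Finally, the degree in $Y$ is obtained from a limit in a Tate algebra and the formula of Angl\`es and Pellarin \cite{AP} for $\zeta_A(1;s)$. None of these stages is needed below: $\HH_s$ is a polynomial by construction, and its degree in $Y$ is read off from (\ref{rec}).

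Related formulas for the sums over a single $A^+(i)$ were obtained by Demeslay \cite{DEM} through log-algebraicity; see \cite[\S6]{GP}, and \cite{APT} for the log-algebraicity theorem in several variables. Hu, Yau and Yu \cite{HYY} have recently found explicit coefficient formulas for the generating series of the infinite sums, over arbitrary curves, by $\FF_q$-linear interpolation and traces. We use none of these results.

Some ingredients of our proof are known. The zeros in Lemma \ref{zeros} are those that \cite{PP} quotes from \cite[Proposition 10]{AP}. We reprove them by the usual Chevalley--Warning count, as in \cite[Lemma 8.8.1]{GOS}. Computing a one-variable sum from its zeros is also standard; see \cite[\S3.2]{ANT}. Two earlier inductions are close to ours. The expansion lemma of \cite[\S2.1.1]{PP} contracts $q$ equal Carlitz polynomials in a product. In \cite[\S2.3]{ANT}, the polynomial attached to $\zeta_A(1;s)$ is studied by setting $q-1$ variables equal to zero. Outside this subject, interpolation on a grid underlies the polynomial method \cite{ALO}, and Korepin \cite{KOR} characterized symmetric polynomials by their partial degrees and a recursion under specialization. The step that we have not found elsewhere is the use of the pigeonhole principle to recover the whole sum from its restriction to $t_1=\cdots=t_q$.

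\section{Proofs}

\subsubsection*{Basic notation}
\begin{itemize}
\item $k$: an algebraic closure of $\FF_q$.
\item $F_{s,d}=F_{s,d}(t_1,\ldots,t_s)$: the polynomial $F_d(1;s)$.
\item $H_{s,d}$: the quotient $F_{s,d}/\Pi_{s,d}$.
\item $s'$: the integer $s-q+1=1+(m-1)(q-1)$, when $m\geq1$.
\item $\underline{u}$: the list $(t_{q+1},\ldots,t_s)$, when $m\geq1$.
\end{itemize}

\subsection{Proof of Theorem \ref{main}}

Two rational fractions in $Y$ that agree at infinitely many points are equal. We call this the {\em identity principle}, and we always apply it to the points $Y=\theta^{q^{d-m}}$. It proves uniqueness. We treat $m=0$ and $m=1$ in \S\ref{step1}, and carry out the induction on $m$ in \S\S\ref{step2}--\ref{step3}.

\subsubsection{Zeros of the sums}\label{step1}

\begin{Lemma}\label{zeros}
If $r\geq0$ and $0<m+r<d$, then $F_{s,d}$ vanishes at $t_1=\theta^{q^r}$.
\end{Lemma}

\begin{proof}
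After this substitution, the term indexed by $a$ is
$$f(a)=a^{q^r-1}a(t_2)\cdots a(t_s)=\prod_{j=0}^{r-1}a(\theta^{q^j})^{q-1}\prod_{i=2}^sa(t_i).$$
Write $a=a_0+a_1\theta+\cdots+a_{d-1}\theta^{d-1}$. Then $f$ is a product of $(m+r)(q-1)$ linear forms in $(a_0,\ldots,a_{d-1})\in\FF_q^d$. This number is a positive multiple of $q-1$, so $f(0)=0$ and $f(ca)=f(a)$ for $c\in\FF_q^\times$. Hence the sum of $f$ over $\FF_q^d$ is $q-1=-1$ times its sum over the monic $a$. The number is also less than $d(q-1)$, so in each monomial of $f$ some $a_j$ has exponent $e$ with $0\leq e<q-1$. As $\sum_{c\in\FF_q}c^e=0$ for such $e$ (with $0^0=1$), the sum of $f$ over $\FF_q^d$ is zero.
\end{proof}

Take first $m=0$. The polynomial $F_{1,d}(t)$ has degree at most $d-1$ and vanishes at $\theta^q,\ldots,\theta^{q^{d-1}}$. Its value at $\theta$ is the number of its terms, $1+q+\cdots+q^{d-1}$, which is $1$ in $K$. Thus
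\begin{equation}\label{one}
F_{1,d}(t)=\prod_{j=1}^{d-1}\frac{t-\theta^{q^j}}{\theta-\theta^{q^j}}=\frac{b_d(t)}{(t-\theta)\,l_{d-1}},
\end{equation}
which is the theorem for $m=0$.

\begin{Lemma}\label{quotient}
For $d\geq m\geq1$, the quotient $H_{s,d}$ is a symmetric polynomial in $K[\undt{s}]$, of degree $m-1$ in each variable, in which $(t_1\cdots t_s)^{m-1}$ has coefficient $1$.
\end{Lemma}

\begin{proof}
By Lemma \ref{zeros} and symmetry, $F_{s,d}$ is divisible by each of the distinct linear factors $t_i-\theta^{q^r}$ of $\Pi_{s,d}$. So $H_{s,d}$ is a symmetric polynomial, of degree at most $(d-1)-(d-m)=m-1$ in each variable. The coefficient of $(t_1\cdots t_s)^{d-1}$ in $F_{s,d}$ is $\sum_{a\in A^+(d-1)}1/a$. This does not depend on $s$, so it equals $1/l_{d-1}$ by (\ref{one}). The coefficient of $(t_1\cdots t_s)^{d-m}$ in $\Pi_{s,d}$ is $1/l_{d-1}$ as well.
\end{proof}

In particular $H_{q,d}=1$ for all $d\geq1$, and the theorem holds for $m=1$ with $\HH_q=1$.

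\subsubsection{Merging $q$ variables}\label{step2}

Let $m\geq2$, and assume the theorem for $m-1$. Let $d\geq m$ and put $n=d-m$. Since $a(x)^q=a(x^q)$ for $a\in A$, we have
$$F_{s,d}(x,\ldots,x,\underline{u})=F_{s',d}(x^q,\underline{u}).$$
Since $b_{n+1}(x^q)=(x^q-\theta)\,b_n(x)^q$ and $b_{n+1}(t)=(t-\theta^{q^n})\,b_n(t)$, we also have
$$\Pi_{s',d}(x^q,\underline{u})=\Pi_{s,d}(x,\ldots,x,\underline{u})\,(x^q-\theta)\prod_{i=q+1}^s(t_i-\theta^{q^n}).$$
By the induction hypothesis, $F_{s',d}=\Pi_{s',d}\,\HH_{s'}|_{Y=\theta^{q^{n+1}}}$. Together, these three identities give
\begin{equation}\label{merge}
H_{s,d}(x,\ldots,x,\underline{u})=R(\theta^{q^{d-m}};x,\underline{u}),
\end{equation}
where the polynomial
\begin{equation}\label{defR}
R(Y;x,\underline{u}):=(x^q-\theta)\,\HH_{s'}(Y^q;x^q,\underline{u})\prod_{i=q+1}^s(t_i-Y)\in A[Y,x,\underline{u}]
\end{equation}
is independent of $d$.

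\subsubsection{Interpolation and end of the proof}\label{step3}

Fix a set $Z\subset k$ with $m$ elements. By Lemma \ref{quotient}, Lagrange interpolation in each variable gives
$$H_{s,d}=\sum_{z\in Z^s}H_{s,d}(z)\,L_z,\qquad L_z:=\prod_{i=1}^s\ \prod_{c\in Z\setminus\{z_i\}}\frac{t_i-c}{z_i-c}\in k[\undt{s}].$$
Because $s>m(q-1)$, each $z\in Z^s$ has $q$ equal coordinates. Choose, once and for all, a rearrangement $(x_z,\ldots,x_z,\underline{u}_z)$ of $z$ that puts $q$ equal coordinates first. By symmetry and (\ref{merge}), $H_{s,d}(z)=R(\theta^{q^{d-m}};x_z,\underline{u}_z)$. Therefore the polynomial
\begin{equation}\label{defH}
\HH_s:=\sum_{z\in Z^s}R(Y;x_z,\underline{u}_z)\,L_z\in k[\theta,Y,\undt{s}]
\end{equation}
takes the value $H_{s,d}$ at $Y=\theta^{q^{d-m}}$ for every $d\geq m$. This is (\ref{identity}).

The group $\operatorname{Gal}(k/\FF_q)$, acting on coefficients, fixes every $H_{s,d}$. By the identity principle it fixes $\HH_s$, so $\HH_s\in A[Y,\undt{s}]$.

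By (\ref{defH}) we have $\deg_{t_i}\HH_s\leq m-1$. The specialization $H_{s,m}$ already has degree $m-1$ in $t_i$. This proves property (1) and shows that $\HH_s\neq0$.

Finally, (\ref{merge}) and the identity principle give
\begin{equation}\label{restriction}
\HH_s(Y;x,\ldots,x,\underline{u})=R(Y;x,\underline{u}).
\end{equation}
Hence $\deg_Y\HH_s\geq\deg_YR$, and (\ref{defH}) gives the opposite inequality. By (\ref{defR}) and the induction hypothesis,
$$\deg_Y\HH_s=\deg_YR=q\left(\frac{q^{m-1}-1}{q-1}-(m-1)\right)+(m-1)(q-1)=\frac{q^m-1}{q-1}-m.$$
This is property (2), and Theorem \ref{main} is proved. \qed

\subsection{Proof of Theorem \ref{recursion}}

For $m=1$, the claims follow from $\HH_1=1/(t_1-\theta)$ and $\HH_q=1$. Let $m\geq2$. Then (\ref{rec}) is the identity (\ref{restriction}). The difference of two symmetric solutions of (\ref{rec}) vanishes whenever $q$ of the $t_i$ are equal, and hence on all of $Z^s$. If it has degree less than $m$ in each $t_i$, it is zero.

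Exactly as for the variable $Y$, formulas (\ref{defH}) and (\ref{restriction}) show that $\deg_\theta\HH_s=\deg_\theta R$. By (\ref{defR}), this equals $1+\deg_\theta\HH_{s'}$, which is $m-1$ by induction. \qed

\subsection{Examples}

We found above that $\HH_q=1$.\footnote{The value $-1$ printed in \cite[\S2.5]{PP} is a sign misprint, as $F_1(1;q)=\Pi_{q,1}=1$ shows.} For $m=2$, let $e_{q-1}$ be the elementary symmetric polynomial of degree $q-1$. Then
$$\HH_{2q-1}=\prod_{i=1}^{2q-1}(t_i-Y)+(Y^q-\theta)\,e_{q-1}(t_1-Y,\ldots,t_{2q-1}-Y).$$
This formula is stated without proof, for $q>2$, in \cite[\S2.5]{PP}. Theorem \ref{recursion} proves it for every $q$. Indeed, the right-hand side is symmetric and of degree one in each $t_i$. Set $t_1=\cdots=t_q=x$. The factor $e_{q-1}(\cdots)$ becomes the coefficient of $T^{q-1}$ in
$$\bigl(1+(x-Y)^qT^q\bigr)\prod_{i=q+1}^{2q-1}\bigl(1+(t_i-Y)T\bigr),$$
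which is $\prod_{i>q}(t_i-Y)$. So the right-hand side becomes
$$\bigl((x-Y)^q+Y^q-\theta\bigr)\prod_{i>q}(t_i-Y)=(x^q-\theta)\prod_{i>q}(t_i-Y),$$
as (\ref{rec}) requires.

\section{Final remarks}

Any $m$ distinct nodes would serve for Lagrange interpolation. We take them in $k$ so that the polynomials $L_z$ involve neither $\theta$ nor $Y$. This is why (\ref{defH}) creates no denominators and does not raise the degree in either variable.

Pellarin and Perkins point out that letting $d\to\infty$ in Theorem \ref{main} recovers the formula of Angl\`es and Pellarin for $\zeta_A(1;s)$. Their proof of property (2) uses that formula. The proof given here does not, so this passage to the limit is an independent derivation of it.

\end{document}
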